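# Genuine Wavenumber Bandgap Breathers in a Time Layered Phononic Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the time-periodic magnet lattice of Chong, Kim, Wallace and Daraio has wavenumber bandgap (q-gap) breathers whose two tails decay exponentially to zero. When the phonon band fits inside one gap, they exist for almost every coupling strength, and for every coupling below an explicit bound. This holds for all chain lengths and spatial periods, with no restriction to small amplitude. For finite chains the admissible parameters contain an open set of full measure in this regime, so no tuning is needed. We also obtain solutions localized in both space and time in any dimension, and tail-free breathers in some cases where the gap covers only part of the band.

## Introduction

A discrete breather oscillates periodically in time and decays in space, typically because its frequency lies in a spectral gap [1]. Modulating a medium in time opens gaps in wavenumber instead, and suggests solutions that are periodic in space and decay in time. These were predicted in photonic time crystals [2]. Chong, Kim, Wallace and Daraio [3] found them numerically, and observed their damped analogues, in a chain of repelling magnets. Their q-gap breathers keep an oscillating tail even without damping. They asked whether *genuine* breathers exist, with both tails decaying to zero, and what happens in higher dimensions.

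The closest rigorous result is due to Chong, Pelinovsky and Schneider [4]. For a finite chain with one mode slightly inside a gap, they construct breathers of small amplitude $\varepsilon$. The tails are smaller than any prescribed power of $\varepsilon$ over a long but finite time. They attribute the tails to neutrally stable modes. A gap covering all wavenumbers has no such modes, and one was recently realized in a microwave lattice [5].

Variational methods give homoclinic orbits in spectral gaps for many periodic systems [6–8]. Henninger [9] has used them to find space-time localized solutions of wave equations with a power nonlinearity. These theorems use sign and growth conditions that the magnets violate. The anharmonic part of the magnet potential is negative in tension and becomes infinite at a finite compression.

In this letter we answer the existence question for the magnet force itself, and treat scalar lattices in every dimension. The proof combines the dual action of Ref. [6], approximation by long-period orbits [10], and the monotonicity trick of Struwe and Jeanjean [11] (used for homoclinic orbits in Ref. [8]). Three ingredients adapt these tools to the lattice. We dualize the whole interaction potential, which is convex. We obtain a mountain pass from a short compressive pulse on one bond. Finally, we show that a bound on the dual energy keeps the magnets apart.

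## Model Set-up

The undamped model of Ref. [3] is
$$M\ddot u_n+k(t)u_n=F(u_n-u_{n-1})-F(u_{n+1}-u_n),\qquad F(x)=A(d+x)^{-\alpha}.$$
We take $\alpha>1$; the experiment has $\alpha=4$. Measuring displacements in units of $d$ gives
$$M\ddot u+k(t)u=-K\,D^*V'(Du),\tag{1}$$
where $(Du)_n=u_{n+1}-u_n$ is the strain, $D^*$ is the adjoint of $D$, $K=\alpha Ad^{-\alpha-1}$, and
$$V'(r)=\frac{1-(1+r)^{-\alpha}}{\alpha},\qquad r>-1.\tag{2}$$
The stiffness $k$ may be any bounded measurable $T$-periodic function. In Ref. [3] it equals $k_a$ for a fraction $\tau$ of the period and $k_b$ for the rest. Solutions are $C^1$ in time with locally Lipschitz velocity.

Our main result needs only the following properties of the potential.

**(V)** $V\in C^2(J)$ on an interval $J=(r_-,r_+)\ni0$, with $V(0)=V'(0)=0$, $V''(0)=1$ and $V''>0$. At any finite endpoint of $J$, $V\to\infty$. As $r\downarrow r_-$, $V(r)/r^2\to\infty$.

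This covers Eq. (2), the Toda potential, and the strictly convex quartic potentials among those of Ref. [4].

We consider three configurations.

- **Fixed ends:** $u_0=u_N=0$, with $N\ge2$.
- **Periodic or travelling:** $u_{n+p}(t+jT)=u_n(t)$ for all $n\in\mathbb Z$, with integers $p\ge2$ and $j$. For $j=0$ the solution is periodic in space. Otherwise it advances $p$ sites in $j$ periods.
- **Infinite lattice:** $n\in\mathbb Z^\nu$, with scalar $u_n$ and one strain $u_{n+e_i}-u_n$ on each bond.

In the first two cases we set $\nu=1$. In the second, norms are taken over $0\le n<p$.

A *genuine breather* is a nonzero solution whose strains stay in a compact subset of $J$ and which satisfies
$$|u_n(t)|+|\dot u_n(t)|\le Ce^{-\sigma(|t|+|n|)},\qquad t\in\mathbb R,\tag{3}$$
for some $\sigma>0$. In the second configuration, Eq. (3) is required for $0\le n<p$, so every mass experiences one transient burst.

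## Modulation Instability

Let $L=-M\partial_t^2-k(t)$. A linear wave of wavenumber $q$ obeys $L\psi=\lambda\psi$ with $\lambda=4K\sin^2(q/2)$. Let $G(\lambda)$ be half the trace of the monodromy matrix of this equation. The wave lies in a gap when $|G(\lambda)|>1$.

For the step function, $G$ is explicit [3]. When $\tau=1/2$, set
$$s_{a,b}=\sqrt{(\lambda+k_{a,b})/M},\qquad \zeta=s_b/s_a,\qquad P=\tan(s_aT/4)\tan(s_bT/4).$$
Then
$$G+1=2\cos^2(s_aT/4)\cos^2(s_bT/4)\,(1-\zeta P)(1-P/\zeta).\tag{4}$$

Except in Theorem 3, we assume that long waves lie in a gap:
$$|G(0)|>1.\tag{5}$$
Let $\lambda_+(\theta)$ be the smallest positive root of $G(\lambda)=\cos\theta$. The upper edge of the gap is $\lambda_+=\min_\theta\lambda_+(\theta)$. Define the critical coupling by
$$K_*=\begin{cases}\dfrac{\lambda_+}{4\cos^2(\pi/2N)}&\text{fixed ends},\\[3mm]
\displaystyle\min_{pq+j\theta\in2\pi\mathbb Z}\ \frac{\lambda_+(\theta)}{4\sin^2(q/2)}&\text{periodic or travelling},\\[3mm]
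\dfrac{\lambda_+}{4\nu}&\text{infinite lattice}.\end{cases}\tag{6}$$
Apart from the travelling case, $K<K_*$ says exactly that every mode of the lattice lies in the gap containing $\lambda=0$.

By Eq. (5), $L\psi=0$ has real solutions with $|\psi_\pm(t+T)|=e^{\mp\kappa T}|\psi_\pm(t)|$ for some $\kappa>0$. Hence $L$ is invertible, with kernel
$$\Gamma(t,s)=\frac{\psi_+(\max(t,s))\,\psi_-(\min(t,s))}{MW},\qquad W=\dot\psi_-\psi_+-\psi_-\dot\psi_+ .$$
It satisfies $|\Gamma|+|\partial_t\Gamma|\le Ce^{-\kappa|t-s|}$. We write $\gamma=\sup_t\int|\Gamma(t,s)|\,ds$.

In terms of the strain $r=Du$ and the stress $w=V'(r)$, bounded solutions of Eq. (1) satisfy
$$r=KQw,\qquad u=KL^{-1}D^*w,\qquad Q=DL^{-1}D^*.\tag{7}$$
The operator $Q$ is bounded and self-adjoint on square-integrable functions of bond and time. To find its spectrum, decompose into Floquet–Bloch waves with wavenumber $q$ and phase $\theta$ per period. The nonzero eigenvalues are $4\sin^2(q/2)/\lambda$ with $G(\lambda)=\cos\theta$, the numerator being summed over directions when $\nu>1$. The travelling symmetry imposes $pq+j\theta\in2\pi\mathbb Z$. In every configuration we therefore have
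$$\langle w,Qw\rangle\le K_*^{-1}\|w\|_2^2.\tag{8}$$

The following fact allows a short compressive impulse to sustain the compression that causes it.

**Lemma 1.** *There is a time $t_0$ with $\Gamma(t_0,t_0)>0$.*

*Proof.* Suppose one of $\psi_\pm$ has a zero. Since $W\ne0$, the zero is simple and the other solution does not vanish there. Thus $\Gamma(t,t)$ changes sign. If neither has a zero, take both positive. The ratio $\psi_-/\psi_+$ grows by the factor $e^{2\kappa T}$ each period and has derivative $W/\psi_+^2$. Hence $W>0$ and $\Gamma>0$. ∎

## Wavenumber Bandgap Breathers

**Theorem 1.** *Assume (V) and Eq. (5), and choose any of the three configurations.*

*(a) Equation (1) has a genuine breather for almost every $K\in(0,K_*)$.*

*(b) For the magnet force with $\alpha=4$, it has one for every $0<K<1/(6\nu\gamma)$.*

*(c) When $K<K_*$, every genuine breather satisfies $\sup V'(r)/r\ge K_*/K$, where the supremum is over its nonzero strains.*

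There are only countably many configurations, so one exceptional null set serves for all of them. For almost every $K<\lambda_+/4$, the infinite chain therefore has a genuine q-gap breather of each spatial period $p\ge2$. The period is minimal when $p$ is prime, because a solution of period one has no strain and must vanish. The same chain also has a breather localized in both space and time. In this range the bound in (b) is independent of $N$, $p$ and $j$.

For magnets, $V'(r)/r$ exceeds one only in compression and diverges as $r\downarrow-1$. Part (c) thus shows that the breathers are strongly nonlinear at weak coupling: as $K\to0$, two magnets nearly collide.

The breathers also persist when the modulation is changed.

**Theorem 2.** *Take the magnet force and the step stiffness, with either fixed ends or $j=0$. Let $\mathcal P$ be the open set of parameters $(K,k_a,k_b,\tau,T)$ satisfying Eq. (5) and $0<K<K_*$. Genuine breathers exist on an open subset of full measure in $\mathcal P$.*

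As an example, take the values of Ref. [3]: $M=0.0097$ kg, $k_a=0$, $k_b=150$ N/m, $\tau=1/2$ and $A=9.044\times10^{-7}$ N m$^4$. Choose $1/T=35$ Hz. Both $\zeta P$ and $P/\zeta$ increase with $\lambda$ on $[0,84]$ N/m. At $\lambda=0$ we have $\zeta P\approx1.09$, and at $\lambda=84$ N/m we have $P/\zeta\approx0.94$. By Eq. (4), the whole interval lies in a gap, so $K_*>21$ N/m in one dimension. A spacing $d=45$ mm gives $K\approx19.6$ N/m. The model with these magnets and coils therefore has genuine breathers for almost every $d\ge45$ mm and every chain length, including $N=11$.

Travelling breathers do not need a full gap. Suppose $G(0)<-1$ and take $(p,j)=(2,1)$. The function $\lambda_+(\theta)$ is minimal only at $\theta=\pi$, where the constraint in Eq. (6) forces $\sin^2(q/2)=1/2$. Hence $K_*>\lambda_+/4$. For almost every $K\in(\lambda_+/4,K_*)$, the chain has neutrally stable waves and yet carries a tail-free breather. The symmetry of the breather excludes those waves.

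The experiment of Ref. [3] used $d=33.4$ mm, for which the gap covers only part of the band and need not contain $q=0$. Two wavenumbers can still be treated, because they span invariant subspaces [12].

**Theorem 3.** *Take the magnet force, let $q=\pi/2$ or $\pi$, and put $\lambda=4K\sin^2(q/2)$. Whenever $|G(\lambda)|>1$, there is a genuine breather of the form $u_n=a(t)\sin(\pi n/2)$ or $u_n=(-1)^na(t)/2$, respectively. If $\lambda_r$ is the upper edge of this gap, then*
$$\sup_t\frac{f(a(t))}{a(t)}\ge\lambda_r-\lambda,\qquad f(a)=\lambda\Big[\frac{V'(a)-V'(-a)}2-a\Big].\tag{9}$$

The reduced equation is a nonlinear Hill equation. Apart from its singularity it is of a classical type [7], and we include it for its bearing on the experiment.

At $d=33.4$ mm and $q=\pi/2$, we have $K\approx87$ N/m and $\zeta\approx1.36$. As $1/T$ goes from 47 to 55 Hz, $P$ decreases from $1.27$ to $0.76$, and so stays between $1/\zeta$ and $\zeta$. With these experimental parameters, every chain with even $N$ has a genuine breather throughout that frequency range.

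For $\alpha=4$ we have $f(a)=5\lambda a^3+O(a^5)$. Equation (9) then bounds the amplitude below by a multiple of $\sqrt{\lambda_r-\lambda}$ near the upper edge. It also rules out small breathers of this form near the lower edge. Both facts are consistent with the trends reported in Ref. [3].

The proofs are given in the Supplemental Material below.

## Conclusion

The undamped magnet lattice has genuine q-gap breathers on open sets of parameters, together with travelling and fully localized relatives. We have not decided whether the exceptional set in Theorem 1(a) is empty, and we make no claim about stability. Our results do not cover the chain of Ref. [3] with $N=11$ and $d=33.4$ mm at 45 Hz. That chain has neutral modes, and the dimension count of Ref. [4] suggests that its tails are unavoidable.

## Supplemental Material

Sections A–D also apply to a single oscillator with $D=1$. In that case $K_*=\lambda_+$, and the factor $4\nu$ is replaced by $1$. Throughout, $m$ is large and $C$ is independent of $m$.

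### A. Approximating problems

Impose the period $mT$ in time. For the infinite lattice, also impose the period $m$ in each spatial direction. Norms now refer to one period cell, and $Q_m$ denotes the corresponding operator.

The inverse of $L$ has the kernel $\Gamma_m(t,s)=\sum_l\Gamma(t,s+lmT)$, which converges locally uniformly to $\Gamma$. The operator $Q_m$ is compact on $L^2$. It obeys Eq. (8), since periodicity only restricts $q$ and $\theta$. The kernel bounds give
$$\|Q_mw\|_1\le4\nu\gamma\|w\|_1,\tag{10}$$
$$\|Q_mw\|_2+\|L^{-1}D^*w\|_\infty+\|\partial_tL^{-1}D^*w\|_\infty\le C\min(\|w\|_1,\|w\|_2).\tag{11}$$

Choose compact intervals $J_m$ increasing to $J$. Let $V_m=V$ on $J_m$, and continue it as a $C^2$ function with constant second derivative on each side. Then $V_m''$ lies between two positive constants depending on $m$. The same is true for the Legendre transform $V_m^*(w)=\sup_r(rw-V_m(r))$.

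With $\mu=1/K$, define
$$I_m(w)=\int V_m^*(w),\qquad \Phi_{m,\mu}(w)=\mu I_m(w)-\tfrac12\langle w,Q_mw\rangle ,$$
where integrals include the sum over bonds. The functional $\Phi_{m,\mu}$ is $C^1$ on $L^2$, and sets on which $I_m$ is bounded are bounded in $L^2$. At a critical point, $r=KQ_mw$ satisfies $w=V_m'(r)$. Thus $u=KL^{-1}D^*w$ solves Eq. (1) with $V_m$ in place of $V$.

### B. Mountain pass solutions

Fix an interval $[\mu_1,\mu_2]\subset(1/K_*,\infty)$, and choose $b>1$ with $b/K_*<\mu_1$. Since $(V^*)''(0)=1$, there is $\eta>0$ such that $V_m^*(w)\ge w^2/(2b)$ for $|w|\le\eta$. Convexity then gives $V_m^*(w)\ge\eta|w|/(2b)$ for $|w|>\eta$.

Split $w=w_1+w_2$, where $w_1$ is the part with $|w|\le\eta$. Then
$$\|w_1\|_2^2+\eta\|w_2\|_1\le2bI_m(w).\tag{12}$$
Equations (8) and (11) give
$$\langle w,Q_mw\rangle\le K_*^{-1}\|w_1\|_2^2+C\|w_1\|_2\|w_2\|_1+C\|w_2\|_1^2 .$$
Consequently,
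$$\Phi_{m,\mu}\ge(\mu_1-b/K_*)I_m-C\big(I_m^{3/2}+I_m^2\big).$$
There are therefore $\rho,\delta>0$, independent of $m$ and $\mu$, such that $\Phi_{m,\mu}\ge\delta$ on $\{I_m=\rho\}$.

Next take a nonzero continuous function $\varphi\ge0$ supported on one bond and in a short time interval around $t_0$. The diagonal entries of $DD^*$ are positive. By Lemma 1, $\langle\varphi,Q_m\varphi\rangle$ is bounded below by a positive constant.

Assumption (V) implies $V'(J)\supset(-\infty,0]$. For each $\epsilon>0$, it also gives $V(r)\ge r^2/\epsilon-C_\epsilon$ on $(r_-,0]$. Hence $V^*(-s)\le\epsilon s^2/4+C_\epsilon$ for $s\ge0$, so $V^*(-s)=o(s^2)$.

Fix $s$ large and put $e=-s\varphi$. For large $m$ we have $V_m^*=V^*$ on the range of $e$. Thus $I_m(e)>\rho$ and $\Phi_{m,\mu}(e)<0$ for all $\mu\le\mu_2$.

Let $c_m(\mu)$ be the infimum, over paths from $0$ to $e$, of the maximum of $\Phi_{m,\mu}$ along the path. It is nondecreasing in $\mu$. Every path crosses $\{I_m=\rho\}$, and the straight path supplies an upper bound, so
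$$\delta\le c_m(\mu)\le\mu_2\int V^*(e)\le C.\tag{13}$$

The next lemma is the monotonicity trick [11], with the bound kept explicit.

**Lemma 2.** *If $c_m$ is differentiable at $\mu\in(\mu_1,\mu_2)$, then $\Phi_{m,\mu}$ has a critical point $w$ at level $c_m(\mu)$ with $I_m(w)\le c_m'(\mu)+3$.*

*Proof.* Drop the index $m$. Write $c=c(\mu)$, $c'=c'(\mu)$ and $S=\{I\le c'+3\}$. For small $h>0$ put $\epsilon=(c'+2)h$. There is a path on which $\Phi_\mu\le\Phi_{\mu+h}\le c+\epsilon$. Since $hI=\Phi_{\mu+h}-\Phi_\mu$, every point of this path with $\Phi_\mu\ge c-h$ lies in $S$.

Suppose $\|\Phi_\mu'\|\ge8\epsilon/\sqrt h$ at all points within $2\sqrt h$ of $S$ where $|\Phi_\mu-c|\le2\epsilon$. The quantitative deformation lemma [13, Lemma 2.3] then provides a continuous map with three properties:

- It never increases $\Phi_\mu$.
- It fixes the points where $|\Phi_\mu-c|>2\epsilon$.
- It sends $S\cap\{\Phi_\mu\le c+\epsilon\}$ into $\{\Phi_\mu\le c-\epsilon\}$.

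The deformed path joins $0$ to $e$ and has maximum at most $c-h$. This contradicts the definition of $c$.

Hence there are points $w_h$ with $\operatorname{dist}(w_h,S)\to0$, $\Phi_\mu(w_h)\to c$ and $\Phi_\mu'(w_h)\to0$. They are bounded in $L^2$, and
$$w_h=V_m'\big(KQ_mw_h+K\Phi_\mu'(w_h)\big).$$
Since $Q_m$ is compact and $V_m'$ is Lipschitz, a subsequence converges in $L^2$. Its limit is the required point. ∎

### C. Passage to the limit

**Lemma 3.** *Let $K_m\to K\in(0,K_*)$. Suppose that, along a sequence $m\to\infty$, the functionals $\Phi_{m,1/K_m}$ have nonzero critical points $w_m$ with $I_m(w_m)\le C$. Then Eq. (1) has a genuine breather at coupling $K$.*

*Proof.* Let $u_m$ and $r_m=Du_m$ be the corresponding displacements and strains.

*The truncation is inactive.* By Eqs. (11) and (12), the functions $u_m,\dot u_m,r_m,\dot r_m$ are uniformly bounded, and $\|r_m\|_2\le C$. Equation (12) also bounds the integral of $|w_m|$ on any one bond over any time interval of length $T$. On each bond,
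$$0\le V_m(r_m)\le r_mw_m,\qquad \frac d{dt}V_m(r_m)=w_m\dot r_m .$$
The mean and the total variation of $V_m(r_m)$ over such an interval are therefore bounded. It follows that $V_m(r_m)\le C$ everywhere.

Now $r_m$ is bounded, $V_m$ is monotone on each side of zero, and $V$ diverges at any finite endpoint of $J$. Hence all $r_m$ take values in one compact subset of $J$. For large $m$, $u_m$ solves Eq. (1) with the original potential and coupling $K_m$.

*The solutions do not vanish.* Equation (8) gives
$$\int r_mw_m=K_m\langle w_m,Q_mw_m\rangle\le\frac{K_m}{K_*}\int w_m^2.\tag{14}$$
Thus $V'(r_m)/r_m\ge K_*/K_m$ at some point where $r_m\ne0$. Since $V'(r)/r\to1$ as $r\to0$, the value of $|r_m|$ there is bounded away from zero. Translate by a multiple of $T$, and also in space for the infinite lattice, so that this point stays in a fixed compact set.

The accelerations are uniformly bounded. By the Arzelà–Ascoli theorem, a subsequence converges locally in $C^1$ at each site. The limit is a bounded nonzero solution $u$ with the required boundary conditions or symmetry, and it satisfies Eq. (7). By Fatou's lemma its strain $r$ lies in $L^2$. Since $r$ is uniformly Lipschitz in time, $r\to0$ as $|t|+|n|\to\infty$.

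*The decay is exponential.* Write $V'(r)=r+hr$, where $h$ is a bounded function of bond and time that tends to zero at infinity. Then
$$(1-KQ)r=KQ(hr),$$
and $1-KQ$ is invertible on $L^2$ by Eq. (8).

Let $\chi=\exp[\sigma\min(|t|+|n|,R)]$. The kernel of $Q$ has finite range in space and decays exponentially in time. Schur's test gives $\|\chi Q\chi^{-1}-Q\|\le C\sigma$ for small $\sigma$, uniformly in $R$. Fixing a small $\sigma<\kappa$, we obtain $\|\chi r\|_2\le C\|\chi hr\|_2$.

Outside a compact set we have $C|h|\le1/2$, so that part of the right side can be absorbed into the left. Thus $\|\chi r\|_2$ is bounded independently of $R$. Letting $R\to\infty$ shows that $e^{\sigma(|t|+|n|)}w\in L^2$. Equation (3) now follows from $u=KL^{-1}D^*w$ and the Cauchy–Schwarz inequality. ∎

*Proof of Theorem 1(a) and (c).* Each $c_m$ is monotone, so it is differentiable almost everywhere. Equation (13) and Fatou's lemma give
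$$\int_{\mu_1}^{\mu_2}\liminf_{m\to\infty}c_m'(\mu)\,d\mu\le C .$$
For almost every $\mu$, the derivatives $c_m'(\mu)$ are therefore bounded along a subsequence. Lemma 2 supplies critical points with bounded $I_m$, and these are nonzero by Eq. (13). Lemma 3 then gives a genuine breather. Countably many intervals $[\mu_1,\mu_2]$ exhaust $(1/K_*,\infty)$, which proves (a).

Equation (14) holds equally for any genuine breather, which proves (c). ∎

### D. Existence for every weak coupling

Put $g(r)=\frac12rV'(r)-V(r)$. For magnets $g$ is negative in tension, so the action does not directly control the solution. The next lemma compensates for this.

**Lemma 4.** *Suppose $\beta,\epsilon>0$ satisfy*
$$g(r)+\beta|r|\ge\epsilon|V'(r)|\quad\text{on }J,\tag{15}$$
$$\big(\tfrac12|r|-\epsilon\big)V''(r)+\beta\ge\tfrac12|V'(r)|\quad\text{near both ends of }J.\tag{16}$$
*Then a genuine breather exists for every $K\in(0,K_*)$ with $4\nu\gamma\beta K<\epsilon$.*

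*Proof.* Define $g_m$ from $V_m$ in the same way. On each side of $J_m$, the function $g_m+\beta|r|-\epsilon|V_m'|$ is affine in $|r|$. Its slope is the left side of Eq. (16) minus the right side, evaluated at that endpoint of $J_m$. Thus Eq. (15) holds for $V_m$ on all of $\mathbb R$.

Choose $K_m\to K$ such that $c_m$ is differentiable at $1/K_m$, and take $w_m$ from Lemma 2. Using $V_m^*(w_m)=r_mw_m-V_m(r_m)$ and Eq. (10), we find
$$K_mc_m(1/K_m)=\int g_m(r_m)\ge\epsilon\|w_m\|_1-\beta\|r_m\|_1\ge(\epsilon-4\nu\gamma\beta K_m)\|w_m\|_1 .$$
By Eq. (13), $\|w_m\|_1\le C$. Equation (11) then gives $I_m(w_m)\le\|r_m\|_\infty\|w_m\|_1\le C$, and Lemma 3 applies. ∎

*Proof of Theorem 1(b).* Take $\beta=1/8$ and $\epsilon=1/12$, and write $z=1+r$. For $\alpha=4$,
$$4V'=1-z^{-4},\qquad 4g=\tfrac12z^{-4}-\tfrac56z^{-3}+\tfrac13+\tfrac12(1-z).$$
It follows that
$$48z^4\big(g+\beta|r|-\epsilon|V'|\big)=\begin{cases}(z-1)(3z^3+3z^2+3z-7),&z\ge1,\\(1-z)(12z^4-5z^3-5z^2-5z+5),&0<z\le1.\end{cases}$$
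The first line is nonnegative. With $y=z-3/4$, the quartic in the second line equals
$$\tfrac18-\tfrac{11}{16}y+y^2\big(12z^2+13z+\tfrac{31}4\big)\ge\tfrac18-\tfrac{11}{16}y+7y^2>0 .$$
This proves Eq. (15).

Equation (16) holds for large $r$ because $V'<1/4=2\beta$. It holds near $r=-1$ because $V''/|V'|\to\infty$. The condition $4\nu\gamma\beta K<\epsilon$ reads $K<1/(6\nu\gamma)$. It implies $K<K_*$, because $K_*\ge\lambda_+/(4\nu)$ and $1/\lambda_+\le\|L^{-1}\|\le\gamma$. Lemma 4 completes the proof. ∎

### E. Persistence

*Proof of Theorem 2.* For parameters $\xi\in\mathcal P$, the origin is a hyperbolic fixed point of the finite-dimensional time-$T$ map $\Pi_\xi$. This map is real analytic jointly in the state and in $\xi$. Locally in $\xi$, its local stable and unstable manifolds are therefore analytic graphs depending analytically on $\xi$ [14].

A genuine breather exists at $\xi$ exactly when $\xi$ lies in the projection of one of the sets
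$$Z_l=\{(\xi,x):x\in W^u_{\rm loc}(\xi)\setminus\{0\},\ \Pi_\xi^l(x)\in W^s_{\rm loc}(\xi)\},\qquad l\ge1 .$$
Each $Z_l$ is locally the zero set of an analytic map. It is therefore a countable union of analytic submanifolds [15].

The set of parameters with a breather is thus $\sigma$-compact. It has full measure in $\mathcal P$ by Theorem 1(a) and Fubini's theorem. By Sard's theorem, the critical values of the projections from these submanifolds form a null set. Any other parameter with a breather is the image of a point at which a projection is a submersion. It therefore has a whole neighborhood of parameters with breathers. ∎

### F. Single-mode breathers

*Proof of Theorem 3.* Substituting either ansatz into Eq. (1) gives $La=\lambda a+f(a)$ for $|a|<1$, where
$$f(a)=\lambda\sum_{l\ge3,\ l\text{ odd}}\frac{(\alpha+1)\cdots(\alpha+l-1)}{l!}\,a^l .$$
For small $\eta>0$, rewrite this as
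$$(L-\lambda+\eta)a=\eta\,U'(a),\qquad U(a)=\frac{a^2}2+\frac1\eta\int_0^af .$$
This is the single-oscillator problem with stiffness $k+\lambda-\eta$, coupling $\eta$, and critical coupling $\lambda_r-\lambda+\eta$. The potential $U$ satisfies (V) on $(-1,1)$. The corresponding constant $\gamma$ stays bounded as $\eta\to0$, since $\lambda$ lies in an open gap.

The coefficients of $f$ are positive and begin at degree three, so $g(a)\ge af(a)/(4\eta)$. Let $0<\epsilon\le1/8$. For $|a|\ge4\epsilon$ we have $g\ge\epsilon|f|/\eta$. For $|a|\le4\epsilon$ we have $|f|\le C\epsilon^2|a|$. Hence Eq. (15) holds with $\beta=\epsilon(1+C\epsilon^2/\eta)$. Equation (16) holds because $U''/|U'|\to\infty$ as $a\to\pm1$.

The remaining condition of Lemma 4 is $\gamma(\eta+C\epsilon^2)<1$, which is true when $\eta$ and $\epsilon$ are small. This gives the breather. Finally, Theorem 1(c) gives $\sup U'(a)/a\ge(\lambda_r-\lambda+\eta)/\eta$, which is Eq. (9). ∎

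## References

1. S. Flach and A. V. Gorbach, Phys. Rep. **467**, 1 (2008).
2. Y. Pan, M.-I. Cohen and M. Segev, Phys. Rev. Lett. **130**, 233801 (2023).
3. C. Chong, B. Kim, E. Wallace and C. Daraio, *Modulation instability and wavenumber bandgap breathers in a time layered phononic lattice*, arXiv:2310.06934.
4. C. Chong, D. E. Pelinovsky and G. Schneider, *On the existence of generalized breathers and transition fronts in time-periodic nonlinear lattices*, arXiv:2405.15621.
5. B. Huang, Z. Zhu, G. Yu and Z. Gao, *Observation of full momentum bandgap in photonic time crystals*, arXiv:2604.17408.
6. V. Coti Zelati, I. Ekeland and E. Séré, Math. Ann. **288**, 133 (1990).
7. S. Alama and Y. Y. Li, J. Differential Equations **96**, 89 (1992); H.-P. Heinz, T. Küpper and C. A. Stuart, J. Differential Equations **100**, 341 (1992).
8. A. Szulkin and W. Zou, J. Funct. Anal. **187**, 25 (2001).
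9. J. Henninger, *Rogue waves for semilinear wave equations*, arXiv:2606.07021.
10. P. H. Rabinowitz, Proc. Roy. Soc. Edinburgh A **114**, 33 (1990).
11. M. Struwe, Acta Math. **160**, 19 (1988); L. Jeanjean, Proc. Roy. Soc. Edinburgh A **129**, 787 (1999).
12. P. Poggi and S. Ruffo, Physica D **103**, 251 (1997).
13. M. Willem, *Minimax Theorems* (Birkhäuser, 1996).
14. X. Cabré, E. Fontich and R. de la Llave, Indiana Univ. Math. J. **52**, 329 (2003).
15. E. Bierstone and P. D. Milman, Publ. Math. IHÉS **67**, 5 (1988).
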